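# The normal scheme and the smoothness of geometric subdivision curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ewald, Reif and Sabin attach two linear schemes to a geometric subdivision scheme: a tangential scheme $A$ and a normal scheme $B$. They proved first order Hölder regularity when both are smooth, and second order regularity when the two coincide. They conjectured that $A$ is irrelevant in the first result. We prove this conjecture for the arc length parametrization. It is the lowest case of a regularity theorem of arbitrary order, which does not require the spacing of the points to become uniform. We also remove the hypothesis $A=B$ from their second order theorem, and show that Hölder continuous curvature needs only first order smoothness of $A$. The resulting curvature exponent depends on $A$ and is sharp, so the second order analogue of the conjecture is false.

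## 1. Introduction

Ewald, Reif and Sabin [1] study *GLUE schemes*. These are binary subdivision schemes for chains of points in $\mathbb R^d$ that commute with similarities, are $C^{1,\nu}$ near equally spaced collinear chains, and satisfy

**(E)** equally spaced collinear chains are mapped to equally spaced chains with half the edge vector.

The derivative at such a chain splits into a tangential linear scheme $A$ and a normal linear scheme $B$. A chain is *straightened* if its refinements become locally collinear and equally spaced. Let $\Phi$ be the limit curve in its dyadic parametrization.

**Previous results.** The best general results known to me are those of [1].

1. If the chain is straightened at rate $\alpha$, then $\Phi\in C^{1,\alpha}$ (Theorem 5.2).
2. If it is straightened and both $A$ and $B$ are almost $C^{1,\alpha}$, then so is $\Phi$ (Theorem 6.1).
3. If it is straightened and $A=B$ is almost $C^{2,\beta}$, then $\Phi$ is almost $C^{2,\min\{\beta,\nu\}}$ (Theorem 6.5).

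The authors conjecture that only $B$ matters in the second statement. They also ask for higher order results and for a theory without (E).

Recently Ugail [2] proved curvature continuity for one planar circle-reproducing scheme whose tangential scheme is midpoint insertion. He does so by measuring only the normal part of the distortion. This confirms the conjectured behaviour for that scheme and leaves the general conjecture open. General criteria for convergence and for tangent continuity appear in [3] and [4].

**What is new.**

- Theorem 1 gives arc length regularity of any order from the normal linearization and an approximation order condition. It needs neither (E) nor straightening. Below $C^2$ the order condition is automatic, which proves the conjecture (Corollary 2).
- Theorem 3 gives Hölder continuous curvature with no order condition and with only first order smoothness of $A$.
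- Theorem 4 proves the third result above without the hypothesis $A=B$.
- Theorem 5 shows that the exponents in Theorems 1 and 3 are sharp.

As in [1], the results concern the interior of the curve and data whose refinements come close to straight configurations. The main proof adapts the iterated polynomial approximation used in elliptic regularity theory [6, 7].

## 2. Setting and results

Let $d\ge2$. For a tuple of points, $|\cdot|$ is the largest Euclidean norm of an entry, and $\Delta$ is the forward difference. For a polynomial $q$, $\|q\|$ is the largest norm of a coefficient. The symbol $\asymp$ means equality up to bounded factors.

For non-integer $s>1$ write $C^s=C^{\lfloor s\rfloor,s-\lfloor s\rfloor}$. A curve is $G^s$ if near each interior parameter it has the form $(u,f\circ u)$ in suitable Cartesian coordinates, with $u$ continuous and strictly increasing and $f\in C^s$. Its arc length parametrization is then locally $C^s$.

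### 2.1 Windows

A *geometric scheme* $\mathbf G$ computes the new points $p'_{2i}$ and $p'_{2i+1}$ from $p_i,\dots,p_{i+m}$ by two fixed rules. The rules commute with all similarities, including reflections. They need only be defined on a similarity-invariant set containing the configurations considered. The refinements of a finite chain $P$ are $P^\ell=\mathbf G^\ell(P)$.

Fix $k\ge2$ and $n\ge\max\{2m+1,k+1\}$. A *window* is a tuple of $n$ consecutive points. The window of $P^\ell$ starting at index $j$ is attached to the interval $J=[j2^{-\ell},(j+1)2^{-\ell}]$ and is written $w_J$. The two halves of $J$ carry the windows $g_0(w_J)$ and $g_1(w_J)$, where $g_0,g_1$ are fixed maps commuting with similarities.

For a binary word $\Lambda$, let $g_\Lambda$ be the corresponding composition. A *path* is a finite or infinite sequence with $w_{\ell+1}=g_{\lambda_{\ell+1}}(w_\ell)$. Taking $n>2m+1$ loses no interior parameter, since all results may be applied to $P^\ell$ with $\ell$ large.

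Write windows as $w=(x,y)$ with $x\in\mathbb R^n$ and $y\in(\mathbb R^{d-1})^n$. Put
$$h(x)=x_{n-1}-x_0,\qquad \hat x=\frac{x-x_0}{h(x)},\qquad \Sigma=\{x:0=x_0<\dots<x_{n-1}=1\}.$$
Let $e\in\Sigma$ be the equally spaced element.

Let $L(w)$ be the distance between the endpoints of $w$. A similarity taking these endpoints to $(0,0)$ and $(1,0)$ takes $w$ to its *chord form* $(\xi,\zeta)$. For $K\subset\Sigma$ put
$$\theta(w)=|\zeta|,\qquad \operatorname{dist}(w,K)=\theta(w)+\operatorname{dist}(\xi,K).$$

### 2.2 The normal exponent and the order

Invariance under orthogonal maps of $\mathbb R^{d-1}$ gives $g_\lambda(x,0)=(a_\lambda(x),0)$. As in [1, §6], it also shows that the derivative at $(x,0)$, where it exists, has the form
$$(\dot x,\dot y)\mapsto\big(Da_\lambda(x)\dot x,\;B_\lambda(x)\dot y\big)$$
with a real $n\times n$ matrix $B_\lambda(x)$. Define $a_\Lambda$ and $B_\Lambda(x)$ from $g_\Lambda$ in the same way. Derivatives are unchanged by translating or dilating the window.

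A nonempty compact set $K\subset\Sigma$ is *admissible* if:

- $g_0,g_1$ are $C^1$ near $K\times\{0\}$;
- for $x\in K$, the tuple $a_\lambda(x)$ is strictly increasing and $\widehat{a_\lambda(x)}\in K$;
- $h(a_\Lambda x)\to0$ as $|\Lambda|\to\infty$, uniformly for $x\in K$.

Let $E_k(x,y)=\min_{\deg q<k}|y-q(x)|$, where $q$ is applied entrywise. The *normal exponent* $s_k(K)$ is the supremum of those $s$ for which there is a $C$ with
$$E_k\big(a_\Lambda x,\,B_\Lambda(x)y\big)\le C\,h(a_\Lambda x)^s\,|y|\qquad\text{for all }x\in K,\ y,\ \Lambda. \tag{1}$$

The scheme has *order $k$ on $K$* if there are $C,\sigma_0>0$ with the following property. Let $q:\mathbb R\to\mathbb R^{d-1}$ have degree $<k$ and $\|q\|\le\sigma_0$, let $0<h\le\sigma_0$, and let $\xi\in\Sigma$ be within $\sigma_0$ of $K$. Then $(x',y')=g_\lambda(h\xi,q(h\xi))$ satisfies
$$|y'-q(x')|\le Ch^k .$$

Order $k$ implies all lower orders. Every scheme has order $2$, because collinear windows stay on their line.

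A scheme that reproduces circles near $K$ has order $3$. Indeed, the graph of $q$ is within $O(h^3)$ of its osculating circle or line, and $g_\lambda$ is Lipschitz with a constant independent of scale.

### 2.3 GLUE schemes

For a GLUE scheme we take $0<\nu\le1$. The set $\{e\}$ is admissible. The schemes $A$ and $B$ have the window matrices $A_\lambda=Da_\lambda(e)$ and $B_\lambda=B_\lambda(e)$. Invariance under translations, dilations and rotations shows that both reproduce constants and that $A_\lambda e=B_\lambda e=a_\lambda(e)$.

Put $\kappa(w)=|\Delta^2w|/L(w)$. When small, this is comparable to $\operatorname{dist}(w,\{e\})$ and to the relative distortion of [1]. Let $\kappa_\ell$ be its maximum at level $\ell$. The chain is *straightened* if $\kappa_\ell\to0$. It is *straightened at rate* $\alpha\in(0,1]$ if $\kappa_\ell=O(2^{-\alpha\ell})$.

Let $S$ be a linear scheme, $\sigma>0$ and $k=\lceil\sigma\rceil$. We say that $S$ has *smoothness $\sigma$* if:

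- it has difference schemes $S_j$, with $\Delta^jS=S_j\Delta^j$, for $j\le k$;
- $2^jS_j$ reproduces constants for $0\le j<k$;
- $\|S_k^\ell\|_\infty=O(2^{-\sigma'\ell})$ for every $\sigma'<\sigma$.

These are the properties of almost $C^{k-1,\sigma-k+1}$ schemes recorded in [1, §5]. They imply every lower smoothness [12]. Since $E_k(e,y)\asymp|\Delta^ky|$, smoothness $\sigma$ of $B$ gives
$$s_k(\{e\})\ge\min\{\sigma,k\}\qquad(2\le k\le\lceil\sigma\rceil). \tag{2}$$

### 2.4 Results

**Theorem 1.** Let $\mathbf G$ be a geometric scheme of order $k$ on an admissible set $K$, and let $k-1<s<\min\{k,s_k(K)\}$. There is an $\varepsilon>0$ with the following property. If, from some level on, all windows of $P^\ell$ are within $\varepsilon$ of $K$, then $\mathbf G$ converges at $P$ and the limit curve is $G^s$.

Taking $K=\{e\}$ and applying Theorem 1 and (2) with $\lceil s\rceil$ in place of $k$ gives the following.

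**Corollary 2.** Let $P$ be straightened by a GLUE scheme whose normal scheme has smoothness $\sigma$. With no assumption on $A$, the limit curve is $G^s$ for every non-integer $s>1$ such that

- $s<\min\{\sigma,2\}$, for every scheme;
- $s<\min\{\sigma,3\}$, if the scheme reproduces circles;
- $s<\min\{\sigma,k\}$, if the scheme has order $k$.

The first case is the conjecture of [1]. A change of parameter is necessary, since the statement is false for $\Phi$ itself (Remark 12).

**Theorem 3.** Let $P$ be straightened at rate $\alpha$ by a GLUE scheme whose normal scheme has smoothness $2+\beta$, where $0<\beta\le1$. Then the limit curve is $G^{2+\gamma}$ whenever $0<\gamma<\beta$ and $\gamma\le\nu\alpha$.

In particular, if $P$ is straightened, $A$ has smoothness $1+\alpha\le2$ and $B$ has smoothness $2+\beta$, then the curve is $G^{2+\gamma}$ for all $0<\gamma<\min\{\beta,\nu\alpha\}$.

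**Theorem 4.** Let $P$ be straightened by a GLUE scheme for which $A$ and $B$ both have smoothness $2+\beta$, where $0<\beta\le1$. Then $\Phi\in C^{2,\gamma}$ for all $0<\gamma<\min\{\beta,\nu\}$.

Call $K$ *stable* if for every $\varepsilon>0$ there is a $\delta>0$ such that all paths starting within $\delta$ of $K$ stay within $\varepsilon$ of $K$.

**Theorem 5.**

(a) Let an interpolatory GLUE scheme have order $k$ on $\{e\}$. Suppose that $\{e\}$ is stable and $k-1<s_k(\{e\})<k$. For every non-integer $s>s_k(\{e\})$ there are chains, arbitrarily close to an equally spaced collinear chain, whose limit is not $G^s$.

(b) Let $0<\alpha<1$, $0<\nu\le1$ and $\sigma>2$. There is an interpolatory $C^{1,\nu}$ GLUE scheme, with $A$ of smoothness $1+\alpha$ and $B$ of smoothness $\sigma$, and a straightened chain whose limit is not $G^{2+\gamma}$ for any $\gamma\in(\nu\alpha,1)$.

For stable $K$, the hypothesis of Theorem 1 holds on an open set of initial data. The next criterion gives stability without any smoothing of the spacing. Put
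$$V(w)=\max_i\left|\log\frac{|\Delta p_{i+1}|}{|\Delta p_i|}\right|,\qquad K_r=\{x\in\Sigma:V(x)\le r\},$$
so that $K_0=\{e\}$.

**Proposition 6.** Suppose that $K_r$ is admissible, that $s_2(K_r)>1$, and that $V(a_\lambda x)\le\max\{V(x),r\}$ for all $x\in\Sigma$ near $K_r$. Then $K_r$ is stable.

## 3. Polynomial approximation along a path

Throughout this section $K$ is admissible. Along a path we write $w_\ell=(x^\ell,y^\ell)$, $L_\ell=L(w_\ell)$ and $h_\ell=h(x^\ell)$.

**Lemma 7.** There are $\varepsilon_1>0$, $C_0\ge1$ and $\rho<1$ such that, on every path staying within $\varepsilon_1$ of $K$, each edge of $w_\ell$ has length at least $L_\ell/C_0$, and
$$L_{\ell+1}\ge L_\ell/C_0,\qquad L_{\ell+i}\le C_0\rho^iL_\ell,\qquad \operatorname{diam}\bigcup_{i\ge0}w_{\ell+i}\le C_0L_\ell .$$

*Proof.* Compactness, continuity and similarity invariance give the two lower bounds. They also give $\operatorname{diam}(w_\ell\cup w_{\ell+1})\le CL_\ell$. Choose $N_0$ such that $h(a_\Lambda x)\le1/4$ for $x\in K$ and $|\Lambda|=N_0$. For small $\varepsilon_1$ we then have $L_{\ell+N_0}\le L_\ell/2$. The remaining claims follow by iterating and summing. ∎

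Suppose all windows from some level on are within $\varepsilon_1$ of $K$. Along nested dyadic intervals shrinking to $t$, the windows converge to a point $\Phi(t)$. Neighbouring windows share points, so $\Phi$ is well defined and continuous. From that level on,
$$|\Phi(t)-p|\le C_0L(w_J)\qquad(t\in J,\ p\in w_J). \tag{3}$$
This is convergence in the sense of [1].

Call $(x,y)$ a *graph window* if $x$ is strictly increasing and $|\Delta y_i|\le\Delta x_i$ for all $i$. For such a window,
$$h\le L\le\sqrt2\,h,\qquad \operatorname{dist}(\hat x,K)\le\operatorname{dist}(w,K).$$
The second inequality holds because $|\hat x-\xi|$ is at most $\theta(w)$ times the slope of the chord.

Fix $C_1\ge1$. A graph window is *normalized* if $1/C_1\le h(x)\le C_1$ and $|x|\le C_1$. Constants may depend on $C_1$. By Lemma 7, a path that starts at a normalized window and stays within $\varepsilon_1$ of $K$ lies over a fixed bounded interval.

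From now on, polynomials have degree $<k$ and values in $\mathbb R^{d-1}$. Fix a real number $c$, with $c=0$ unless $k=3$. A nonzero $c$ is needed only for Theorem 3. Define the *residual* and the *defect* by
$$R_q(x,y)=y-q(x)-c\,h(x)^2q'',\qquad D_\lambda(q,x)=R_q\Big(g_\lambda\big(x,\;q(x)+c\,h(x)^2q''\big)\Big).$$
When $c\ne0$, $q''$ is a constant. The defect is the residual produced in one step from a window with residual zero.

**Lemma 8.** Let $k-1<s<\min\{k,s_k(K)\}$. There are $\varepsilon_0\in(0,\varepsilon_1]$ and $C_*\ge1$ with the following property. Let $(w_\ell)$ be a path within $\varepsilon_0$ of $K$, with $w_0$ normalized. Let $q_0$ be a polynomial and $\eta>0$, with $\|q_0\|+\eta\le\varepsilon_0$. Assume:

- **(H1)** $|R_{q_0}(w_0)|\le\eta h_0^s$;
- **(H2)** $|D_\lambda(q,x^\ell)|\le\eta h_\ell^s$ for $\lambda=0,1$, whenever $w_\ell$ is a graph window and $\|q-q_0\|\le C_*\eta$.

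Then every $w_\ell$ is a graph window. Moreover, there are polynomials $q_\ell$, depending only on $q_0,w_0,\dots,w_\ell$, such that
$$\|q_\ell-q_0\|\le C_*\eta,\qquad |R_{q_\ell}(w_\ell)|\le C_*\eta h_\ell^s, \tag{4}$$
$$\big|(q_{\ell+1}-q_\ell)^{(i)}(x_0^\ell)\big|\le C_*\eta h_\ell^{s-i}\qquad(0\le i<k). \tag{5}$$

*Proof.* We choose constants $N,M,C_*,\varepsilon_0$ in this order. The symbol $o(1)$ denotes a quantity that tends to zero with $\varepsilon_0$, uniformly in the path and the level, once $N,M,C_*$ are fixed.

*One step.* Let $w=(x,y)$ be a graph window on the path and $h=h(x)$. Suppose that $\|q\|=o(1)$ and that $z=R_q(w)$ satisfies $|z|=o(h)$.

After translation and division by $h$, the segment from $w-(0,z)$ to $w$ lies within $o(1)$ of $(\hat x,0)$. Uniform continuity of $Dg_\lambda$ near $K\times\{0\}$ gives
$$g_\lambda(w)-g_\lambda\big(w-(0,z)\big)=(0,B_\lambda(x)z)+o(|z|).$$
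The map $x\mapsto q(x)+c\,h(x)^2q''$ has Lipschitz constant $o(1)$ on bounded sets. Hence $w'=g_\lambda(w)=(x',y')$ satisfies
$$x'=a_\lambda(x)+o(h),\qquad R_q(w')=B_\lambda(x)z+o(|z|)+D_\lambda(q,x). \tag{6}$$
Its edges have $x$-increments $\asymp h$ and $y$-increments $o(h)$, so $w'$ is a graph window.

*A block of $N$ steps.* Inequality (1) holds with some exponent larger than $s$, and $h(a_\Lambda x)\to0$ uniformly. So we can fix $N$ with
$$E_k(a_\Lambda x,B_\Lambda(x)z)\le\tfrac14\,h(a_\Lambda x)^s|z|\qquad(x\in K,\ |\Lambda|=N). \tag{7}$$

We prove by induction over the multiples $\ell$ of $N$ that $w_\ell$ is a graph window, that $\|q_\ell-q_0\|\le C_*\eta$, and that $z=R_{q_\ell}(w_\ell)$ satisfies
$$|z|\le M\eta h_\ell^s. \tag{8}$$
For $\ell=0$ this follows from (H1) if $M\ge1$. Since $s>1$ and $h_\ell$ is bounded, (8) implies $|z|=o(h_\ell)$.

Keep the polynomial $q_\ell$ during the next $N$ steps, whose word is $\Lambda$. Let $x^*\in K$ be nearest to $\hat x^\ell$. Applying (6) and (H2) $N$ times shows that these windows are graph windows and that
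$$\frac{x^{\ell+N}-x_0^\ell}{h_\ell}=a_\Lambda(x^*)+o(1),$$
$$z':=R_{q_\ell}(w_{\ell+N})=B_\Lambda(x^*)z+o(|z|)+O(\eta h_\ell^s).$$
The intermediate residuals are $O(|z|+\eta h_\ell^s)$. The $O$-constants depend on $N$, but not on $M$ or $C_*$. If the path ends inside the block, we stop there.

The function $E_k(x,\cdot)$ is a seminorm bounded by $|\cdot|$, and it is unchanged by affine changes of $x$. For nodes in a compact set of strictly increasing tuples, a best approximation to $y$ has coefficients $O(|y|)$. Moving such nodes by $o(1)$ therefore changes $E_k(x,y)$ by $o(|y|)$. For small $\varepsilon_0$, (7) now gives
$$E_k(x^{\ell+N},z')\le\tfrac12\Big(\frac{h_{\ell+N}}{h_\ell}\Big)^s|z|+C_2\eta h_{\ell+N}^s\le\Big(\frac M2+C_2\Big)\eta h_{\ell+N}^s,$$
where $C_2$ is independent of $M$ and $C_*$. Take $M=\max\{1,2C_2\}$.

*Updating the polynomial.* Let $r$ be a best approximation to $z'$ at the nodes $x^{\ell+N}$, selected by a fixed rule. Put
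$$q_{\ell+N}=q_\ell+r-c\,h_{\ell+N}^2r''.$$
The new residual is $z'-r(x^{\ell+N})$, so (8) holds at level $\ell+N$.

The nodes have spacing $\asymp h_{\ell+N}$, and $|z'|\le CM\eta h_{\ell+N}^s$. Hence the $i$-th derivative of $q_{\ell+N}-q_\ell$ is $O(M\eta h_{\ell+N}^{s-i})$ within distance $O(h_{\ell+N})$ of the nodes. In particular,
$$\|q_{\ell+N}-q_\ell\|\le CM\eta\,h_{\ell+N}^{s-k+1}.$$
Since $s>k-1$, Lemma 7 bounds the sum of all these increments by $C'M\eta$, with $C'$ independent of $C_*$. Choosing $C_*$ large closes the induction and gives (4) and (5). ∎

## 4. From windows to the limit curve

We use Campanato's characterization of Hölder spaces [6] in the following form. Let $f$ be continuous on a compact interval and let $k-1<s<k$. Suppose that for every sufficiently short subinterval $I$ there is a polynomial $q$ of degree $<k$ with $\sup_I|f-q|\le C|I|^s$. Then $f\in C^s$.

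**Lemma 9.** Let $U$ be the union of two adjacent dyadic intervals of the same level. Suppose that, in one coordinate system, the hypotheses of Lemma 8 hold on all paths starting from their two windows. Write $q_J$ and $h_J$ for the polynomial and the width belonging to $J\subset U$. If $c\ne0$, assume also that $|h_J-h_{J'}|\le Ch_J^{s-1}$ for neighbours $J,J'$ of equal level.

Then $\Phi|_U=(u,f\circ u)$, with $u$ strictly increasing and $f\in C^s$. The Taylor polynomial of $f$ of degree $k-1$ at any point is within $C_*\eta$ of $q_0$.

*Proof.* Write $\Phi=(u,v)$. All windows over $U$ are graph windows. Hence $u$ is nondecreasing and $|v(t)-v(t')|\le|u(t)-u(t')|$. So $v=f\circ u$ with $f$ Lipschitz.

*Step 1: the interval $u(J)$ has length $|u(J)|\asymp h_J$.* The upper bound follows from (3). For the lower bound, rescale and translate so that $h_J=1$ and $0\in u(J)$.

Consider the $2^i$ windows lying $i\ge1$ levels below $J$. Let $\xi_1<\dots<\xi_{2^i}$ be their first abscissae, and let $d_j=\xi_{j+1}-\xi_j$ be the $x$-increments of their first edges. Lemma 7 and (3) give a constant $C\ge2$, independent of $i$ and $J$, with
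$$|\xi_j|\le C,\qquad d_j\ge C^{-i},\qquad |\xi_j|\le|u(J)|+Cd_j .$$
Suppose that $|u(J)|\le C^{-i}$. Then $d_j\ge\max\{C^{-i},|\xi_j|/(C+1)\}$. So each of the sets
$$\{|\xi|\le C^{-i}\},\qquad \{2^bC^{-i}\le|\xi|\le2^{b+1}C^{-i}\}\quad(b=0,1,\dots)$$
contains a bounded number of the $\xi_j$. Only $O(i)$ of these sets meet $[-C,C]$, so $2^i\le C'i$. This is false for a suitable fixed $i$, and for that $i$ we get $|u(J)|>C^{-i}$. In particular, $u$ is strictly increasing.

*Step 2: $|f-q_J|\le Ch_J^s$ on $u(J)$.* Let $t\in J$, and follow nested intervals from $J$ to $t$. By (5), the polynomials converge to some $q_\infty$. By (4), $v(t)=q_\infty(u(t))$. By (3) and (5),
$$|(q_{\ell+1}-q_\ell)(u(t))|\le Ch_\ell^s .$$
Sum these bounds using Lemma 7.

*Step 3: neighbours.* Neighbouring windows $w_J,w_{J'}$ have comparable widths. They share $n-1\ge k$ nodes with spacing $\asymp h_J$. By (4), the polynomial
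$$q_J-q_{J'}+c\,(h_J^2q_J''-h_{J'}^2q_{J'}'')$$
is $O(h_J^s)$ at these nodes. It is therefore $O(h_J^s)$ on $u(J\cup J')$.

If $c\neq0$, differentiating this polynomial twice gives $q_J''-q_{J'}''=O(h_J^{s-2})$. Together with the extra hypothesis, this shows that the constant in parentheses is $O(h_J^s)$. In either case, Step 2 yields
$$|f-q_J|\le Ch_J^s\quad\text{on }u(J\cup J').$$

*Step 4: conclusion.* By Step 1 there is a $c_1>0$ with $|u(J')|\ge c_1h_J$ for all neighbours in $U$. Let $I\subset u(U)$ be a short interval with left endpoint $u(t)$. Among nested intervals shrinking to $t$, take the last $J$ with $c_1h_J\ge|I|$. Then $h_J\le C|I|$ by Lemma 7.

The interval $I$ is covered by $u(J)$ and the image of the right neighbour of $J$, or by $u(J)$ alone if $J$ has no right neighbour in $U$. Step 3 and Campanato's theorem give $f\in C^s$.

Finally, for $t\in J$, the Taylor polynomial of $f$ at $u(t)$ differs from $q_J$ by $O(h_J^s)$ on an interval of length $\asymp h_J$. The difference thus has norm $O(h_J^{s-k+1})$. Let $J$ shrink to $t$ and use (4). ∎

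**Proof of Theorem 1.** Take $c=0$. For $k=2$ the defect vanishes. For $k\ge3$ we claim that
$$|D_\lambda(q,x)|\le C\|q\|^{(k-1)/(k-2)}\,h(x)^k \tag{9}$$
when $q$ is small, $x$ is bounded and increasing, and $\hat x$ is near $K$.

The Taylor coefficients of $q\ne0$ at $x_0$ are at most $C'\|q\|$. Move $(x_0,q(x_0))$ to the origin and dilate space by
$$\mu=(C'\|q\|/\sigma_0)^{1/(k-2)}\le1.$$
The $j$-th coefficient is multiplied by $\mu^{1-j}\le\mu^{2-k}$, so it becomes at most $\sigma_0$. Also $\mu h\le\sigma_0$ for small $q$. Order $k$ gives $\mu|D_\lambda|\le C(\mu h)^k$, which is (9).

Convergence follows from Lemma 7. Given an interior parameter, choose $U$ containing it in its interior, at a level beyond which all windows are within $\varepsilon$ of $K$. Put the first window of $U$ in chord form. The second window shares an edge with it. So both are normalized, with $C_1$ depending only on $K$, and both have $|y|\le C\varepsilon$.

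Then (H1) holds with $q_0=0$ and $\eta=C'\varepsilon$. The power of $\|q\|$ in (9) exceeds $1$, and $s<k$. So (H2) holds for small $\varepsilon$. Apply Lemma 9. ∎

**Proof of Proposition 6.** Take $k=2$, $c=0$ and $1<s<\min\{2,s_2(K_r)\}$. We may assume that $\varepsilon$ is small, and in particular $\varepsilon\le\varepsilon_0$. Let $w_0$ be in chord form and within $\delta$ of $K_r$. Suppose that $w_0,\dots,w_\ell$ are within $\varepsilon$ of $K_r$.

Apply Lemma 8 to this finite path with $q_0=0$ and $\eta=\delta$. Each $w_j$ lies within $C\delta h_j^s$ of a line, so
$$\theta(w_j)\le C\delta\rho^{(s-1)j}\qquad(j\le\ell).$$
Put $W=\max\{V,r\}$, and compare $w_j$ with its projection onto its chord. Lipschitz continuity and the hypothesis on $V$ give
$$W(w_{j+1})\le W(w_j)+C\theta(w_j),\qquad \theta(w_{j+1})\le C\theta(w_j).$$
Hence the chord form $(\xi,\zeta)$ of $w_{\ell+1}$ satisfies $|\zeta|\le C\delta$ and $\xi\in K_{r+C\delta}$, with $C$ independent of $\ell$.

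The compact sets $K_{r'}$ decrease to $K_r$ as $r'\downarrow r$. So $w_{\ell+1}$ is within $\varepsilon$ of $K_r$ if $\delta$ is small, independently of $\ell$. Induction completes the proof. ∎

## 5. Second order regularity of GLUE schemes

Let $\kappa(w)$ be small, and let $\bar w$ be the equally spaced collinear window with the same endpoints as $w$. Then $|w-\bar w|\le C|\Delta^2w|$. Let $\Pi$ be the orthogonal projection onto the chord direction, and $\Pi^\perp=I-\Pi$.

The derivative of $g_\Lambda$ at $\bar w$ is $A_\Lambda\Pi+B_\Lambda\Pi^\perp$. For fixed $\Lambda$ and $j\ge2$, Taylor's formula and (E) give
$$\Delta^jg_\Lambda(w)=\Delta^j(A_\Lambda\Pi+B_\Lambda\Pi^\perp)w+O\big(\kappa(w)^{1+\nu}L(w)\big). \tag{10}$$
They also give
$$L(g_\Lambda w)=2^{-|\Lambda|}L(w)\big(1+O(\kappa(w))\big), \tag{11}$$
and show that the chord direction changes by $O(\kappa(w))$. In particular, $L_\ell\asymp2^{-\ell}L_0$ on a path along which $\kappa$ is small and decays geometrically.

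The next lemma is essentially contained in the proof of [1, Theorem 6.1].

**Lemma 10.** Let $A$ and $B$ have smoothness $1+\alpha\le2$, and let $0<\alpha'<\alpha$. Then $\kappa(w_\ell)\le C\kappa(w_0)2^{-\alpha'\ell}$ on every path with $\kappa(w_0)$ sufficiently small.

*Proof.* Choose $N$ so that, for $j=2$ and $|\Lambda|=N$, the linear term in (10) is at most $\frac14 2^{-(1+\alpha')N}|\Delta^2w|$. By (10) and (11), $\kappa(g_\Lambda w)\le2^{-\alpha'N}\kappa(w)$ when $\kappa(w)$ is small. Intermediate steps increase $\kappa$ by at most a bounded factor. ∎

A normal scheme of smoothness greater than $2$ need not reproduce quadratics, but it shifts them by a constant. The parameter $c$ compensates for this shift.

**Lemma 11.** Let $k=3$, and let $B$ have smoothness greater than $2$. There is a $c$ such that, for small $q$ and bounded increasing $x$ with $\hat x$ near $e$,
$$|D_\lambda(q,x)|\le C\|q\|\,h^2\big(|\hat x-e|+\|q\|h\big)^\nu,\qquad h=h(x). \tag{12}$$
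If $B$ reproduces quadratics, then $c=0$.

*Proof.* For an equally spaced bi-infinite sequence $t$, the sequence $B(t^2)-(Bt)^2$ is $2$-periodic, because $B$ reproduces constants. Its third differences vanish, so it is constant. Thus
$$B_\lambda(e^2)=a_\lambda(e)^2+b,$$
where squares are entrywise and $b$ is independent of $\lambda$. Put $c=-2b/3$, so that $b/2+c=c/4$.

Let $l$ be the affine Taylor polynomial of $q$ at $x_0$. The window in the definition of the defect is $(x,l(x))+(0,z)$, where
$$z=q''\big(\tfrac12(x-x_0)^2+ch^2\big),\qquad |z|\le C\|q\|h^2 .$$
Let $(x',y')$ be its image, and put $\epsilon=|\hat x-e|+\|q\|h$.

The collinear window $(x,l(x))$ is mapped to $(a_\lambda x,l(a_\lambda x))$. The derivative there is $Da_\lambda(x)\Pi+B_\lambda(x)\Pi^\perp$, where $\Pi$ projects onto the direction $(1,l')$. The linear map $(\dot x,\dot y)\mapsto\dot y-l'\dot x$ annihilates this direction. Taylor's formula therefore gives
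$$y'-l(x')=B_\lambda(x)z+O\big(h(|z|/h)^{1+\nu}\big).$$
Since $B_\lambda(x)=B_\lambda+O(|\hat x-e|^\nu)$, it follows that
$$y'-l(x')=q''h^2\big(\tfrac12a_\lambda(e)^2+\tfrac b2+c\big)+O(\|q\|h^2\epsilon^\nu).$$

On the other hand, $x'-x_0=h\,(a_\lambda(e)+O(\epsilon))$, and so $h(x')=h\,(\frac12+O(\epsilon))$. Hence
$$q(x')-l(x')+c\,h(x')^2q''=q''h^2\big(\tfrac12a_\lambda(e)^2+\tfrac c4\big)+O(\|q\|h^2\epsilon).$$
Subtracting the last two displays proves (12). ∎

**Proof of Theorem 3.** Take $K=\{e\}$, $k=3$, $s=2+\gamma$, and $c$ from Lemma 11. By (2), $s<\min\{3,s_3(K)\}$.

Choose and normalize $U$ as in the proof of Theorem 1, and count levels from there. If the starting level is large, then $\kappa(w_\ell)\le\delta2^{-\alpha\ell}$ on all paths, with $\delta$ as small as we wish. By (11), graph windows on these paths have $h_\ell\asymp2^{-\ell}$.

Condition (H1) holds with $q_0=0$ and $\eta=C\delta$. For $\|q\|\le C_*\eta$, (12) and $\alpha\le1$ give
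$$|D_\lambda(q,x^\ell)|\le C\eta\,\delta^\nu h_\ell^{2+\nu\alpha}.$$
Since $\gamma\le\nu\alpha$, (H2) holds for small $\delta$.

For neighbours $J,J'$, the difference $h_J-h_{J'}$ is a sum of boundedly many second differences. It is therefore $O(h_J^{1+\alpha})=O(h_J^{s-1})$. Lemma 9 proves the first assertion. The second follows from the first and Lemma 10. ∎

**Proof of Theorem 4.** Put $\alpha'=(1+\gamma)/(1+\nu)<1$. Both schemes have smoothness $2$, so Lemma 10 gives $\kappa_\ell=O(2^{-\alpha'\ell})$. By (11), the error term of (10) at level $\ell$ is $O(2^{-(2+\gamma)\ell})$.

Apply (10) with $j=3$ and a sufficiently large fixed word length $N$. Uniformly over all paths and all large $\ell$,
$$|\Delta^3w_{\ell+N}|\le\tfrac12\,2^{-(2+\gamma)N}|\Delta^3w_\ell|+C2^{-(2+\gamma)\ell}.$$
Hence $|\Delta^3w_\ell|=O(2^{-(2+\gamma)\ell})$.

Now apply (10) with $j=2$ and one step. The second difference schemes of $A$ and $B$, multiplied by $4$, both reproduce constants. So every entry of $4\Delta^2w_{\ell+1}$ differs from every entry of $\Delta^2w_\ell$ by $O(2^{-(2+\gamma)\ell})$.

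Let $F_\ell$ be the step function equal to $4^\ell\Delta^2p_j^\ell$ on $[j2^{-\ell},(j+1)2^{-\ell})$. We have shown that $\|F_{\ell+1}-F_\ell\|_\infty$ and the jumps of $F_\ell$ are $O(2^{-\gamma\ell})$. Thus $F_\ell$ converges uniformly to some $F$. Choosing $2^{-\ell}\asymp|t-t'|$ gives $|F(t)-F(t')|\le C|t-t'|^\gamma$.

Finally, $F_\ell$ is the second derivative of the uniform quadratic spline with control points $P^\ell$. These splines converge uniformly to $\Phi$ by (3). Hence $\Phi''=F$. ∎

## 6. Sharpness

We use two simple facts. For an interpolatory scheme, the points of $w_J$ lie on the limit curve at parameters within $O(|J|)$ of $J$, away from the ends. Also, a $G^s$ curve that is a Lipschitz graph in given coordinates is a $C^s$ graph in those coordinates, by the inverse function theorem.

### Proof of Theorem 5(a)

Write $s_k=s_k(\{e\})$ and take $c=0$. We may assume $s<k$. Fix exponents with $k-1<s_-<s_k<s_+<s$.

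The defect is $o(\|q\|)$: it vanishes for $k=2$, and (9) applies otherwise. Differentiating it at $q=0$ gives $B_\lambda q(e)=q(a_\lambda e)$ for $\deg q<k$. So there are matrices $\bar B_\lambda$ with $\Delta^kB_\lambda=\bar B_\lambda\Delta^k$. By (1), their joint spectral radius is $2^{-s_k}$.

The Berger–Wang theorem [8] states that the joint spectral radius of finitely many matrices is the supremum, over all $N$ and all products of length $N$, of the $N$-th root of the spectral radius. So some product $\bar B_\Lambda$, of length $N$ say, has spectral radius $\mu>2^{-Ns_+}$.

Follow the periodic path $\Lambda\Lambda\cdots$ from $w_0=(e,\delta y)$, where $y$ is chosen below. Extend $w_0$ on both sides by equally spaced points on the axis, so that the limit parameter of the path is interior. By stability, all paths stay within $o(1)$ of $e$. Here and below, $o(1)$ refers to $\delta\to0$, uniformly in the level. By (11),
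$$h_\ell\le C\big(\tfrac12+o(1)\big)^\ell .$$
Lemmas 8 and 9 apply with exponent $s_-$, $q_0=0$ and $\eta=C\delta$.

Let $Z(x,y)$ be the vector of $k$-th divided differences of $y$ at the nodes $\hat x$, scaled so that $Z(e,y)=\Delta^ky$. It annihilates exactly the polynomial samples, and $|Z|\asymp E_k$ for $\hat x$ near $e$. Put $Z_j=Z(w_{jN})$.

Add to $q_{jN}$ a best approximation of its residual. This gives a polynomial $q$ with $\|q\|\le C\delta$ whose residual is both $O(|Z_j|)$ and $O(\delta h_{jN}^{s_-})$. Apply (6) $N$ times with this $q$. The defects are $o(\delta)h_{jN}^k$, and $s_+<k$. Hence
$$Z_{j+1}=\bar B_\Lambda Z_j+o(|Z_j|)+o(\delta)\,2^{-jNs_+}. \tag{13}$$

Split $Z=Z^++Z^-$, where $Z^+$ lies in the spectral subspace of the eigenvalues of modulus $\mu$ and $Z^-$ in the complementary one. Choose numbers $2^{-Ns_+}<\mu_-<\mu_0<\mu_+<\mu$ and norms such that
$$|\bar B_\Lambda Z^+|\ge\mu_+|Z^+|,\qquad |\bar B_\Lambda Z^-|\le\mu_-|Z^-|.$$
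Choose $y$ with $Z_0^-=0$ and $|Z_0^+|=\delta$. For small $\delta$ we claim that
$$|Z_j^+|\ge\max\{|Z_j^-|,\ \delta\mu_0^j\}\quad\text{for all }j.$$
Indeed, if this holds for $j$, then both errors in (13) are $o(|Z_j^+|)$. Therefore $|Z_{j+1}^+|\ge\mu_0|Z_j^+|\ge|Z_{j+1}^-|$.

If the limit were $G^s$, Taylor's theorem would give
$$|Z_j|\le Ch_{jN}^s\le C\big(\tfrac12+o(1)\big)^{jNs}.$$
For small $\delta$ this contradicts the lower bound, because $\mu_0>2^{-Ns_+}$ and $s>s_+$. ∎

### A family of schemes

Fix $M\ge2$ and $\omega\ge0$. Keep all old points, and insert a point on the edge $p_ip_{i+1}$ as follows. Let $T$ be the unit direction of the edge, and write $p_j=p_i+x_jT+y_j$ with $y_j\perp T$. Let $Q$ be the polynomial of degree $<2M$ with $Q(x_j)=y_j$ for $i-M<j\le i+M$. Insert the point
$$p_i+x^*T+Q(x^*),\qquad x^*=(\tfrac12+\omega)(x_i+x_{i+1})-\omega(x_{i-1}+x_{i+2}). \tag{14}$$
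This is Lagrange subdivision on an irregular grid, as in [13], carried out in the frame of the edge.

It is a GLUE scheme with analytic rules. On collinear data it is the linear four-point scheme with tension $\omega$, which is therefore $A$. Since Lagrange interpolation reproduces affine functions, $B$ is the $2M$-point Deslauriers–Dubuc scheme. The scheme has order $2M$, because a smooth curve is a graph with uniformly bounded derivatives in the frames of its short chords, and the interpolation error is $O(h^{2M})$.

Let $\sigma_M$ be the Hölder exponent of the $2M$-point Deslauriers–Dubuc scheme. We use the following classical facts [9, 10, 11]: $\sigma_2=2$, $\sigma_3=2.830\ldots$, and $\sigma_M\to\infty$. Moreover, the scheme has smoothness $\sigma_M$, and for $M=3$ its third difference scheme has joint spectral radius exactly $2^{-\sigma_3}$.

### Proof of Theorem 5(b)

Choose $M\ge3$ with $\sigma_M\ge\sigma$. Put $\mu=2^{-\alpha}$ and $\omega=\mu(1-\mu)/4\in(0,\frac1{16})$. Write $d_i=p_{i-1}-2p_i+p_{i+1}$. Add to the point (14) the vector
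$$\left(\frac{|d_i|}{|p_{i+1}-p_i|}\right)^{\nu}y_{i-1}. \tag{15}$$
Here $y_{i-1}$ is the component of $d_i$ orthogonal to the edge. The map $d\mapsto|d|^\nu d$ is $C^{1,\nu}$ and has derivative zero at $0$. So the result is a $C^{1,\nu}$ GLUE scheme with the same $A$ and $B$.

*The tangential scheme.* Index the refinements so that $p_0^\ell=p_0$. Under $A$, the scaled second differences $2^\ell d_i^\ell$ are refined with the mask
$$(-2\omega,\ 4\omega,\ 1-4\omega,\ 4\omega,\ -2\omega).$$
In particular, the pair $2^\ell\big(d_0^\ell,\frac12(d_{-1}^\ell+d_1^\ell)\big)$ is multiplied at each step by
$$H=\begin{pmatrix}1-4\omega&-4\omega\\4\omega&4\omega\end{pmatrix}.$$
The eigenvalues of $H$ are $\mu$ and $1-\mu<\mu$. A left eigenvector $\varphi$ for $\mu$ has nonzero first entry, since $\omega\ne0$.

We now use Rioul's positivity argument [9]. The Fourier transform of the mask is
$$1+8\omega\cos t-8\omega\cos^2t\ge1-16\omega>0.$$
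So the $\ell$-fold iterated mask has a positive Fourier transform, and its entries are bounded in modulus by the central one. That entry is $(H^\ell)_{11}=O(\mu^\ell)$. Each refined value depends on boundedly many initial values. Hence $A$ has smoothness $1+\alpha$.

*The data.* Fix a unit vector $\mathbf n\in\mathbb R^{d-1}$ and a small $\delta>0$. Take
$$p_i=(t_i,\ \delta t_i^2\mathbf n),\qquad t_i=i+\delta|i|,\qquad |i|\le2n .$$
Choose $\alpha'<\alpha$ with $(1+\nu)\alpha'>\alpha$. By Lemma 10, $\kappa_\ell\le C\delta2^{-\alpha'\ell}$. So the chain is straightened, and its edges at level $\ell$ have length $\asymp2^{-\ell}$.

*The curvature at $p_0$ is nonzero.* We apply Lemmas 8 and 9 near $p_0$ with $k=3$, $c=0$, $q_0(x)=\delta x^2\mathbf n$, and an exponent $2<s<\min\{\sigma,2+\nu\alpha'\}$. The initial residuals vanish. For $\|q\|\le2\delta$, (12) gives
$$|D_\lambda(q,x^\ell)|\le C\delta^{1+\nu}h_\ell^{s}.$$
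So (H2) holds with $\eta=C\delta^{1+\nu}$ once $C_*\eta\le\delta$. Near $p_0$ the limit is thus the graph of a $C^2$ function $f$, with
$$f''=2\delta\mathbf n+O(\delta^{1+\nu})\ne0 .$$

*The spacing converges slowly.* Consider the windows centred at $p_0$, taking $n$ odd. Their chord directions converge to a unit vector $T_\infty$, with error $O(\delta2^{-\alpha'\ell})$ at level $\ell$. Put
$$z_\ell=2^\ell\Big(\langle d_0^\ell,T_\infty\rangle,\ \tfrac12\langle d_{-1}^\ell+d_1^\ell,T_\infty\rangle\Big).$$
In (10) with $j=2$, replacing $\Pi$ by the projection onto $T_\infty$ costs $O(\delta2^{-\alpha'\ell}|\Delta^2w|)$. Hence
$$z_{\ell+1}=Hz_\ell+O\big(\delta^{1+\nu}2^{-(1+\nu)\alpha'\ell}\big),\qquad z_0=(2\delta,0)+O(\delta^2).$$
Normalize $\varphi$ to have first entry $1$. Since $2^{-(1+\nu)\alpha'}<\mu$, summation gives
$$\mu^{-\ell}\varphi z_\ell=2\delta+O(\delta^{1+\nu})$$
uniformly in $\ell$.

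Now fix $\delta$ small. There is a $c_2>0$ such that at every level some $i\in\{-1,0,1\}$ satisfies
$$\frac{|d_i^\ell|}{|p_{i+1}^\ell-p_i^\ell|}\ge c_2\,2^{-\alpha\ell}. \tag{16}$$

*Conclusion.* Suppose the limit is $G^{2+\gamma}$ with $0<\gamma<1$. For large $\ell$, in the frame of the edge selected in (16), the curve near $p_0$ is the graph of a function $F$ with uniformly bounded $C^{2,\gamma}$ norm.

The stencil points and the inserted point all lie on this graph. So the vector (15) equals $F(x^*)-Q(x^*)$. The interpolation reproduces quadratics and has bounded weights, so this vector is $O(2^{-(2+\gamma)\ell})$.

On the other hand, $F(x_i)=F(x_{i+1})=0$, and the curvature at $p_0$ is nonzero. Therefore $|y_{i-1}|=|F(x_{i-1})|\asymp4^{-\ell}$. By (16), the vector (15) has length at least $c_3\,2^{-(2+\nu\alpha)\ell}$ with $c_3>0$. It follows that $\gamma\le\nu\alpha$. ∎

**Remark 12.** On the collinear chain $(t_i,0)$ this scheme coincides with $A$. The chain is straightened, and $|d_0^\ell|\asymp2^{-(1+\alpha)\ell}$. Hence $\Phi\notin C^{1,\gamma}$ for $\gamma>\alpha$, however smooth $B$ is. So the conjecture of [1] cannot hold in the dyadic parametrization.

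## 7. Applications

Consider an interpolatory GLUE scheme that inserts midpoints on ordered collinear data. It satisfies $V(a_\lambda x)\le V(x)$. If $B$ has smoothness greater than $1$, then $\{e\}$ is stable by Proposition 6. Unevenly spaced collinear chains are never straightened by such a scheme, so the results of [1] do not cover any neighbourhood of the uniform chain. The first three examples are of this kind. In each, the required closeness to $e$ may depend on $s$.

**The curvature-driven scheme of [2].** Ugail shows that his filtered planar scheme is a GLUE scheme, reproduces circles, inserts midpoints on collinear data, and has the six-point Deslauriers–Dubuc scheme as $B$ [2, Proposition 1, Theorems 4 and 5, §5.1]. His main theorem gives continuous curvature. Theorem 1 gives $G^s$ limits for every $2<s<\sigma_3=2.830\ldots$, for all data whose windows are sufficiently close to $e$. By Theorem 5(a), this threshold is exact.

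**The chordal four-point scheme [5].** On ordered collinear data the chordal parameter is the abscissa, so midpoints are inserted. Normal perturbations change chord lengths only to second order, so $B$ is the classical four-point scheme. For every $1<s<2$, all data with windows sufficiently close to $e$ therefore have $G^s$ limits.

**Arbitrarily high smoothness.** The scheme (14) with $\omega=0$ has $G^s$ limits near $e$ for every non-integer $1<s<\min\{\sigma_M,2M\}$. This bound tends to infinity with $M$, although the dyadic parametrization need not even be $C^1$.

**Schemes without (E).** Consider any geometric scheme that is $C^1$ near ordered collinear chains and agrees there, to first order, with de Rham's corner cutting of ratio $0<\omega<1/3$. Property (E) fails unless $\omega=1/4$.

Collinear edge lengths $l_i$ are replaced by $(1-2\omega)l_i$ and $\omega(l_i+l_{i+1})$. Put $\tau=\omega/(1-2\omega)<1$. If adjacent length ratios lie in $[1/R,R]$, then the new ratios or their reciprocals lie in $[\tau(1+1/R),\tau(1+R)]$. This interval is contained in $[1/R,R]$ for all large $R$. Also, the longest edge shrinks by the factor $\max\{2\omega,1-2\omega\}<1$. Hence, for large $R$, the set $K=K_{\log R}$ is admissible and satisfies the condition on $V$ in Proposition 6.

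Under $B_\lambda(x)$, each new edge slope is either an old slope or the length-weighted mean of two adjacent old slopes. Slope differences therefore shrink by the factor $R/(1+R)$ at each step, and
$$E_2(a_\Lambda x,B_\Lambda(x)y)\le C\,h(a_\Lambda x)\Big(\frac R{1+R}\Big)^{|\Lambda|}|y| .$$
Since $h(a_\Lambda x)\ge C_0^{-|\Lambda|}$, we obtain $s_2(K)>1$. By Proposition 6 and Theorem 1, all data with windows sufficiently close to $K$ have limit curves with Hölder continuous tangent.
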